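# A one-multiplier proof of Lipschitz stability for the magnetic Schrödinger inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kian, Soccorsi and Yamamoto proved Lipschitz stability for the recovery of stationary electromagnetic potentials from finitely many Neumann measurements. We derive their stability estimates from one lemma, proved from scratch with a single time-independent multiplier. An imaginary constant in the multiplier makes the term at $t=0$ positive, and this term is the quantity to be estimated. The argument also weakens the structural hypotheses for simultaneous recovery.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain and let $T>0$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. We write $(f,h)=\int_\Omega f\cdot\bar h$ and $\|f\|^2=(f,f)$.

Fix a real function $\psi\in C^4(\overline\Omega)$ with positive definite Hessian $\psi''$ and no critical point in $\overline\Omega$. An example is $|x-x_0|^2$ with $x_0\notin\overline\Omega$. We observe on
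$$\Sigma_0=\Gamma_0\times(0,T),\qquad \Gamma_0=\{x\in\partial\Omega:\partial_\nu\psi\ge0\}.$$
Every observation set of [HKSY] has this form: take $\psi=e^{\lambda\beta}$ in the notation of that paper.

For $j=1,2$, let $A_j:\Omega\to\mathbb R^n$ and $\rho_j:\Omega\to\mathbb C$ satisfy $\|A_j\|_{W^{2,\infty}}\le M$ and $\|\rho_j\|_{W^{1,\infty}}\le M$. Put $\mathcal H_j=-(\nabla+iA_j)^2+\rho_j$. An *experiment* is a pair $(u_0,g)$ for which both problems
$$i\partial_tu_j=\mathcal H_ju_j\ \text{ in }Q,\qquad u_j|_\Sigma=g,\qquad u_j(\cdot,0)=u_0 \tag{1}$$
have solutions in $H^2(0,T;L^2(\Omega))\cap H^1(0,T;H^2(\Omega))$, the class used in [HKSY]. Its measured discrepancy is
$$\delta(u_0,g)=\|\partial_\nu\partial_t(u_1-u_2)\|_{L^2(\Sigma_0)}.$$
Set
$$A=A_1-A_2,\qquad \rho=\rho_1-\rho_2,\qquad b=\nabla\cdot A+i\big(\rho+(A_1+A_2)\cdot A\big).$$
The *current* of a function $f$ is $J(f)=\operatorname{Im}(\bar f\,\nabla f)$, summed over the components if $f$ is vector-valued. For a function $z$ on $Q$, put
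$$[z]=\operatorname*{ess\,sup}_{x\in\Omega}\|z(x,\cdot)\|_{L^2(0,T)}.$$
Pointwise inequalities are understood almost everywhere.

### Results

**Theorem 1 (simultaneous recovery).** *Take $n+1$ experiments $(u_0^k,g^k)$ with $u_0^0=1$ and $u_0^k=x_k$ for $1\le k\le n$, whose solutions satisfy $[\partial_tu_2^k]+[\nabla\partial_tu_2^k]\le M$. Suppose that*
$$|J(b)|\le M'(|A|^2+|b|^2),\qquad |\nabla\cdot A|\le M'(|A|+|b|). \tag{2}$$
*Then, with $C=C(\Omega,T,\psi,M,M')$,*
$$\|\rho\|+\|A\|+\|\nabla\cdot A\|\le C\sum_{k=0}^n\delta(u_0^k,g^k). \tag{3}$$
*Condition (2) holds, with $M'=M'(n,M)$, in each of the following cases:*

- *(a) $|\nabla\rho|\le M|\rho|$, $|\nabla A|\le M|A|$ and $|\nabla(\nabla\cdot A)|\le M|\nabla\cdot A|$;*
- *(b) $\rho=0$ and $|A_1|=|A_2|$;*
- *(c) $\rho$ is real and $\nabla\cdot A=0$.*

**Theorem 2 (complex electric potential).** *Suppose that $A_1=A_2$ and $|J(\rho)|\le M|\rho|^2$. Take one experiment with $|u_0|\ge r_0>0$, $|\nabla u_0|\le M$ and $[\partial_tu_2]\le M$. Then*
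$$\|\rho\|\le C\,\delta(u_0,g),\qquad C=C(\Omega,T,\psi,M,r_0).$$

Case (a) is the main result, Theorem 1.2, of [HKSY]. Case (b) is their Theorem 1.3, and Theorem 2 with $A_1=A_2=0$ is their Theorem 1.1. All numbers refer to the arXiv version.

### Previous work and what is new

Baudouin and Puel [BP] proved Lipschitz stability for a real electric potential by the Bukhgeim–Klibanov method [BK]. For magnetic potentials in the Coulomb gauge, see [CS, BM].

The simplest proof we know of the three results above is the original one in [HKSY], whose method is also used in the later extension [HKS]. It has three stages:

1. A two-parameter global Carleman estimate is proved by expanding twelve integrals. It leaves an error term at $t=0$ involving the current.
2. A second estimate recovers the norm of the initial value from the symmetric part of the conjugated operator.
3. The current term is estimated and absorbed, separately for each theorem.

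Our proof rests on two observations.

- Adding a constant $i\kappa$ to the usual multiplier adds $\kappa|f|^2$ to the term at $t=0$, where $f$ is the initial value. This dominates the current. One differential inequality then replaces both estimates and the final absorption.
- Subtracting $x_k$ times the zeroth experiment from the $k$-th gives an initial value that is a component of $-2A$. It is real, so it has no current. This replaces the magnetic computations of [HKSY] by a few lines and gives the weaker condition (2).

The gain in (2) matters. In [HKSY], $A$ and $\rho$ vanish on $\partial\Omega$, and then (a) forces $A=0$ and $\rho=0$ by Gronwall's inequality along lines. Condition (2) admits many distinct pairs, as (b) and (c) show.

The other ingredients are classical. Differentiation in time comes from [BK], and we use a singular exponential weight as in [BP]. The unshifted multiplier is that of Rellich and Morawetz; see [M] and, with weights, [EKPV]. The role of the current was identified in [HKSY]. For the wave equation, an initial term is obtained directly from a weighted estimate in [BBE].

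### Relation to the printed statements

The statements in [HKSY] differ in some respects from what their proofs use, so we say exactly what is covered.

**Bounds on the solutions.** Those proofs treat $\nabla u_0$, $\partial_tu_2$ and, in the magnetic case, $\nabla\partial_tu_2$ as bounded functions. We make the required bounds explicit and let $C$ depend on them, as [HKS] does. Some dependence on the data is unavoidable in Theorem 2, since $\delta(\varepsilon u_0,\varepsilon g)=\varepsilon\,\delta(u_0,g)$.

Appendix A verifies the bounds in every dimension for sufficiently smooth coefficients and suitable data. For Theorem 2 with $n\le3$, it verifies them under exactly the hypotheses of [HKSY, Theorem 1.1]. For $n\ge4$ we do not prove that theorem without these bounds, and neither does the argument in [HKSY].

**Boundary data.** The initial states in the proofs of [HKSY, Theorems 1.2 and 1.3] have different traces, so each needs its own $g^k$, as in Theorem 1. The printed statements instead fix one $g$ and choose the initial states after the two potentials. Appendix B derives this literal version from the same lemma, in every dimension and with no additional bounds.

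The proofs of Theorems 1 and 2 occupy Sections 2 and 3 and do not use the appendices.

## 2. The lemma

Let $P=i\partial_t+\Delta$ and
$$X=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega))\subset C([0,T];H^1_0(\Omega)).$$

**Lemma.** *Let $v:Q\to\mathbb C^N$ have components in $X$, and put $f=v(\cdot,0)$. Suppose that, for some constant $K$ and some function $F\ge0$,*
$$|Pv|\le K(|v|+|\nabla v|+F),\qquad \int_0^TF(x,t)^2\,dt\le K|f(x)|^2,\qquad |J(f)|\le K|f|^2.$$
*Then $\|f\|\le C\|\partial_\nu v\|_{L^2(\Sigma_0)}$ with $C=C(\Omega,T,\psi,K)$.*

**Proof.** Multiplying $\psi$ by a positive constant and subtracting a constant does not change $\Gamma_0$. So we may assume
$$\psi''\ge I,\qquad|\nabla\psi|\ge1,\qquad\psi\le-1.$$
Put $\kappa=2+K\max|\nabla\psi|$. Our multiplier is
$$Z=\nabla\psi\cdot\nabla+\tfrac12\Delta\psi+i\kappa,$$
which is skew-symmetric on $H^1_0(\Omega)$ for the $L^2$ product. For $s\ge1$, set
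$$\sigma(t)=\frac{s}{(1-t/T)^2},\qquad w=e^{\sigma\psi}v,$$
$$Y(t)=\operatorname{Im}(Zw,w),\qquad E(t)=\|\nabla w\|^2+\sigma^2\|w\|^2.$$
Until $s$ is fixed, all constants are independent of $s$.

*Endpoint values.* Since $\psi\le-1$ and $v$ is bounded in $H^1_0$, we have $Y(t)\to0$ as $t\to T$. By the choice of $\kappa$,
$$Y(0)=\int_\Omega e^{2s\psi}\big(\nabla\psi\cdot J(f)+\kappa|f|^2\big)\ge2\|e^{s\psi}f\|^2. \tag{4}$$

*The equation for $w$.* The product rule gives
$$i\partial_tw+\Delta w+\sigma^2|\nabla\psi|^2w=2\sigma Zw+G,\qquad G=e^{\sigma\psi}Pv+i(\sigma'\psi-2\kappa\sigma)w. \tag{5}$$
Since $e^{\sigma\psi}\le e^{s\psi}$, the hypothesis on $Pv$ yields
$$|G|\le C\big(|\nabla w|+(\sigma+\sigma')|w|+e^{s\psi}F\big).$$
Using $\sigma\ge s$ and $(\sigma')^2=4\sigma^3/(sT^2)$, we obtain
$$2\sigma\|Zw\|^2+\operatorname{Re}(G,Zw)\ge-\frac{\|G\|^2}{8\sigma}\ge-\frac Cs\big(E+\|e^{s\psi}F\|^2\big). \tag{6}$$

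*Pairing with $Zw$.* By skew-symmetry, $Y$ is locally absolutely continuous on $[0,T)$ and
$$\operatorname{Re}(i\partial_tw,Zw)=\tfrac12Y'.$$
This is immediate if $w$ is $C^1$ in time with values in $H^1_0$, and follows in general by mollifying in time.

On $\partial\Omega$ we have $w=0$ and $\nabla w=(\partial_\nu w)\nu$. Integration by parts therefore gives
$$\begin{aligned}
\operatorname{Re}(\Delta w,\nabla\psi\cdot\nabla w)&=-\int_\Omega\psi''(\nabla w,\nabla\bar w)+\frac12\int_\Omega\Delta\psi\,|\nabla w|^2+\frac12\int_{\partial\Omega}\partial_\nu\psi\,|\partial_\nu w|^2,\\
\operatorname{Re}\big(\Delta w,(\tfrac12\Delta\psi+i\kappa)w\big)&=-\frac12\int_\Omega\Delta\psi\,|\nabla w|^2+\frac14\int_\Omega\Delta^2\psi\,|w|^2,\\
\operatorname{Re}(|\nabla\psi|^2w,Zw)&=\frac12\int_\Omega|\nabla\psi|^2\,\nabla\cdot(|w|^2\nabla\psi)=-\int_\Omega\psi''(\nabla\psi,\nabla\psi)|w|^2.
\end{aligned}$$
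Add the first two lines and $\sigma^2$ times the third. Since $|\partial_\nu w|\le|\partial_\nu v|$, and $\partial_\nu\psi<0$ outside $\Gamma_0$, we get
$$\operatorname{Re}(\Delta w+\sigma^2|\nabla\psi|^2w,Zw)\le-E+C\|w\|^2+C\|\partial_\nu v\|_{L^2(\Gamma_0)}^2. \tag{7}$$
As $\|w\|^2\le E/s$, relations (5)–(7) give a constant $C_0$ such that
$$Y'\ge\Big(2-\frac{C_0}s\Big)E-\frac{C_0}s\|e^{s\psi}F\|^2-C_0\|\partial_\nu v\|_{L^2(\Gamma_0)}^2.$$

*Conclusion.* Fix $s=\max(1,C_0,C_0K)$, drop the term containing $E$, and integrate over $(0,T)$. By (4) and the hypothesis on $F$,
$$2\|e^{s\psi}f\|^2\le Y(0)\le\|e^{s\psi}f\|^2+C_0\|\partial_\nu v\|_{L^2(\Sigma_0)}^2.$$
The lemma follows because $e^{s\psi}$ has a positive minimum on $\overline\Omega$. ∎

## 3. Proofs of the theorems

Put $B=2A\cdot\nabla+b$, so that $\mathcal H_1-\mathcal H_2=-iB$. For any experiment,
$$(i\partial_t-\mathcal H_1)(u_1-u_2)=-iBu_2.$$
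Let $v=\partial_t(u_1-u_2)$, which lies in $X$. Evaluate this equation at $t=0$, and also differentiate it in $t$. Since $\mathcal H_1+\Delta$ is a first-order operator with bounded coefficients, we obtain
$$v(\cdot,0)=-Bu_0,\qquad |Pv|\le C(|v|+|\nabla v|)+|B\partial_tu_2|. \tag{8}$$

**Proof of Theorem 2.** Here $B=i\rho$, so $f=v(\cdot,0)=-i\rho u_0$ and $|f|\ge r_0|\rho|$. With $F=|\rho\,\partial_tu_2|$, we have
$$\int_0^TF^2\,dt\le\frac{M^2}{r_0^2}|f|^2,\qquad |J(f)|=\big||u_0|^2J(\rho)+|\rho|^2J(u_0)\big|\le\Big(M+\frac M{r_0}\Big)|f|^2.$$
The lemma gives $r_0\|\rho\|\le\|f\|\le C\,\delta(u_0,g)$. ∎

**Proof of Theorem 1.** Let $v^k=\partial_t(u_1^k-u_2^k)$ and
$$V=(v^0,\ v^1-x_1v^0,\ \dots,\ v^n-x_nv^0).$$
By (8), $f=V(\cdot,0)=-(b,2A)$. Since $A$ is real, $J(f)=J(b)$. Hence $|J(f)|\le M'|f|^2$ by (2).

Next, $P(x_kv^0)=x_kPv^0+2\partial_kv^0$, and $|v^k|+|\nabla v^k|\le C(|V|+|\nabla V|)$ for every $k$. So (8) gives
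$$|PV|\le C(|V|+|\nabla V|+F),\qquad F=\sum_{k=0}^n|B\partial_tu_2^k|.$$
The bounds on $u_2^k$ give $\int_0^TF^2\,dt\le C|f|^2$. The lemma now yields
$$\|A\|+\|b\|\le C\|\partial_\nu V\|_{L^2(\Sigma_0)}\le C\sum_{k=0}^n\delta(u_0^k,g^k).$$
The last step uses $\partial_\nu(x_kv^0)=x_k\partial_\nu v^0$, which holds because $v^0=0$ on $\Sigma$. The second inequality in (2) and the definition of $b$ give
$$|\rho|+|\nabla\cdot A|\le C(|A|+|b|), \tag{9}$$
and (3) follows.

It remains to check (2) in the three cases. In case (a), $|\nabla\cdot A|\le C|A|$, so (9) holds. Therefore $|\nabla b|\le C(|A|+|\rho|)\le C(|A|+|b|)$, and $|J(b)|\le|b||\nabla b|$ gives (2). In case (b), $b=\nabla\cdot A$ is real. In case (c), $b$ is purely imaginary and $\nabla\cdot A=0$. In both of these cases $J(b)=0$ and (2) holds. ∎

**Remark.** If $b=0$, one can apply the lemma directly to $(v^1,\dots,v^n)$, whose initial value is $-2A$. Then $n$ experiments suffice to estimate $A$, which recovers the comment following [HKSY, Theorem 1.3].

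## Appendix A. The bounds on the solutions

On $\mathcal D=H^2(\Omega)\cap H^1_0(\Omega)$, the operator $\mathcal H_j$ is a bounded perturbation of a self-adjoint operator. Hence $e^{-it\mathcal H_j}$ is a strongly continuous group on $L^2$ and on $\mathcal D$.

We use the following standard fact ([P, §4.2], applied to successive time derivatives). Consider $i\partial_tr=\mathcal H_jr+h$ with $h\in H^m(0,T;L^2)$. Suppose that the values $\partial_t^lr(0)$, $0\le l<m$, computed from the equation, lie in $\mathcal D$. Then
$$r\in C^m([0,T];L^2)\cap C^{m-1}([0,T];\mathcal D),$$
with norm controlled by these data, uniformly over our coefficients. We apply this to $r=u_j-U$ and $h=(\mathcal H_j-i\partial_t)U$, where $U|_\Sigma=g$.

**Theorem 2 for $n\le3$.** In [HKSY, Theorem 1.1], $A_j=0$, the $\rho_j$ are bounded in $W^{2,\infty}$, $u_0\in H^4(\Omega)$ and $g\in H^{11/2,11/4}(\Sigma)$. The data satisfy
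$$g(\cdot,0)=u_0,\qquad i\partial_tg(\cdot,0)=\mathcal H_ju_0\qquad\text{on }\partial\Omega. \tag{10}$$
The trace theorem [LM, Chapter 4, §2] provides $U\in H^{6,3}(Q)$. By (10), the fact above applies with $m=2$ and bounds $\partial_tu_j$ in $C([0,T];H^2)$. Since $H^2\subset L^\infty$ for $n\le3$, both $\partial_tu_2$ and $\nabla u_0$ are bounded.

**Both theorems, for any $n$.** Fix an integer $m$ with $2m-2>n/2+1$. Fix smooth reference coefficients $(A_0,\rho_0)$, with operator $\mathcal H_0$. Let $(A_j,\rho_j)$ lie in a bounded subset of $C^{2m}(\overline\Omega)$ and agree with $(A_0,\rho_0)$ to order $2m$ on $\partial\Omega$. For smooth $u_0$, take
$$U=\sum_{l=0}^{m-1}\frac{(-it\mathcal H_0)^lu_0}{l!},\qquad g=U|_\Sigma.$$
Then $\partial_t^lr(0)=(-i)^l(\mathcal H_j^l-\mathcal H_0^l)u_0\in\mathcal D$ for $l<m$. So $u_j$ is bounded in $C^m([0,T];L^2)\cap C^{m-1}([0,T];H^2)$.

Apply elliptic regularity to $\mathcal H_j\partial_t^lu_j=i\partial_t^{l+1}u_j$ for $l=m-1,\dots,1$ in turn. This bounds $\partial_tu_j$ in $C([0,T];H^{2m-2})\subset C([0,T];C^1(\overline\Omega))$. Thus the required experiments exist, do not depend on the unknown coefficients, and satisfy the bounds uniformly.

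## Appendix B. Theorems 1.2 and 1.3 of [HKSY] as printed

**Proposition.** *Let $A_j\in W^{3,\infty}(\Omega;\mathbb R^n)$ and $\rho_j\in W^{2,\infty}(\Omega;\mathbb C)$, and let $(u_0,g)$ be any experiment. There is $\varphi\in C_c^\infty(\Omega)$, depending on the potentials and the experiment, such that*
$$\|\rho\|+\|A\|+\|\nabla\cdot A\|\le\delta(u_0+\varphi,g).$$

**Proof.** Define bounded maps $O_j:\mathcal D\to C([0,T];L^2(\Gamma_0))$ by $O_j\varphi=\partial_\nu e^{-it\mathcal H_j}\varphi$.

The map $O_1$ is injective. Indeed, suppose $O_1\varphi=0$ and let $y=e^{-it\mathcal H_1}\varphi$. Apply the lemma on $(0,T/2)$, with $F=0$, to
$$\big(y(x,T/2+t),\ \overline{y(x,T/2-t)}\big).$$
The initial currents of the two components cancel. So $y(\cdot,T/2)=0$, and hence $\varphi=0$.

For $\varphi\in C_c^\infty(\Omega)$ we have $\mathcal H_j\varphi\in H^2_0(\Omega)$, so $(\varphi,0)$ is an experiment. If $\delta(\varphi,0)>0$ for some such $\varphi$, then $\delta(u_0+\lambda\varphi,g)\to\infty$ as $\lambda\to\infty$, and we are done.

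Otherwise, $O_1\varphi-O_2\varphi$ is constant in time and vanishes at $t=0$, for every $\varphi\in C_c^\infty(\Omega)$. By density, $O_1=O_2$ on $H^2_0(\Omega)$. Consequently, for $\varphi\in C_c^\infty(\Omega)$,
$$O_1\mathcal H_1\varphi=i\partial_tO_1\varphi=i\partial_tO_2\varphi=O_2\mathcal H_2\varphi=O_1\mathcal H_2\varphi.$$
Injectivity gives $B\varphi=0$ for all such $\varphi$. Hence $A=0$ and $b=0$, so $\rho=0$ and the inequality is trivial. ∎

Adding $\varphi$ preserves both (10) and membership in $H^4\cap W^{1,\infty}$. Taking all $n+1$ initial states equal to $u_0+\varphi$ therefore gives the two printed theorems, with $C=1$, for every $g$ that admits a state $u_0\in H^4\cap W^{1,\infty}$ satisfying (10).

This proviso on $g$ is necessary for the printed conclusion. For $n\ge8$ it can fail, because $g(\cdot,0)$ is an arbitrary element of $H^{9/2}(\partial\Omega)$ and need not be Lipschitz.

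For $n\le7$ it always holds. Extend $g(\cdot,0)$ and $i\partial_tg(\cdot,0)$ to $h_0\in H^5(\Omega)$ and $h_1\in H^3(\Omega)$, and solve
$$-(\nabla+iA_1)^2u_0=h_1-\rho_1h_0,\qquad u_0|_{\partial\Omega}=g(\cdot,0).$$
Since $H^3\subset L^{14}$, elliptic regularity gives $u_0\in H^4\cap W^{2,14}\subset W^{1,\infty}$. Condition (10) holds for both $j$ because $A$, $\nabla\cdot A$ and $\rho$ vanish on $\partial\Omega$ in [HKSY].

## References

[BBE] L. Baudouin, M. de Buhan, S. Ervedoza, *Global Carleman estimates for waves and applications*, Comm. Partial Differential Equations 38 (2013), 823–859.

[BK] A. L. Bukhgeim, M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. 24 (1981), 244–247.

[BM] I. Ben Aïcha, Y. Mejri, *Simultaneous determination of the magnetic field and the electric potential in the Schrödinger equation by a finite number of boundary observations*, J. Inverse Ill-Posed Probl. 26 (2018).

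[BP] L. Baudouin, J.-P. Puel, *Uniqueness and stability in an inverse problem for the Schrödinger equation*, Inverse Problems 18 (2002), 1537–1554.

[CS] M. Cristofol, É. Soccorsi, *Stability estimate in an inverse problem for non-autonomous magnetic Schrödinger equations*, Appl. Anal. 90 (2011); arXiv:1209.5924.

[EKPV] L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, *Hardy's uncertainty principle, convexity and Schrödinger evolutions*, J. Eur. Math. Soc. 10 (2008), 883–907.

[HKS] M. Hamrouni, M. Khenissi, É. Soccorsi, *Stability analysis of inverse problems for coupled magnetic Schrödinger equations*, arXiv:2410.00715.

[HKSY] X. Huang, Y. Kian, É. Soccorsi, M. Yamamoto, *Carleman estimate for the Schrödinger equation and application to magnetic inverse problems*, arXiv:1805.10076; J. Math. Anal. Appl. 474 (2019), 116–142.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. II, Springer, 1972.

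[M] E. Machtyngier, *Exact controllability for the Schrödinger equation*, SIAM J. Control Optim. 32 (1994), 24–34.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
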